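\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Co}{\mathit{Co}}
\newcommand{\II}{I\!I}
\newcommand{\VB}{V\!B^\natural}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Self-Dual Vertex Operator Superalgebras\\ with Central Charge up to 25}}
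\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-dual vertex operator superalgebras were classified up to central charge $12$ by Creutzig--Duncan--Riedler. H\"ohn--M\"oller reached central charge $24$, subject to a positivity hypothesis and to the uniqueness of the moonshine module. We extend the classification to central charge $25$, with no positivity hypothesis. It takes the form of a parameterization by vectors of norm $-4$ in explicit Lorentzian lattices. One family of examples is attached to Conway's group and is finite. The other is attached to self-dual vertex operator algebras with central charge $24$ and no currents. If the moonshine module is unique then, up to free fermions, the second family contributes exactly four further examples, with central charges $23\frac12$, $24$, $24\frac12$ and $25$.
\end{abstract}

\tablecontents

\section{Introduction}\label{sec:intro}

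Self-dual vertex operator superalgebras are the vertex algebraic counterparts of unimodular lattices, and their classification has followed that of lattices at some distance. Creutzig--Duncan--Riedler \cite[Theorem 3.1]{CDR} proved that a self-dual $C_2$-cofinite vertex operator superalgebra of CFT type with central charge $c\leq 12$ is a free fermion algebra $F(n)$, a product $V_{E_8}\otimes F(n)$, or the Conway moonshine module $V_{D_{12}^+}$. A conditional list for $c\leq 15\frac12$ had appeared in H\"ohn's thesis \cite{H95}. Boyle Smith--Lin--Tachikawa--Zheng \cite{BLTZ} later treated $c\leq 16$, Rayhaun \cite{Ra} treated $c\leq 22\frac12$, and H\"ohn--M\"oller \cite{HM} treated $c\leq 24$. The last of these is the strongest result known to us. It assumes that the canonically twisted module has positive weights, and it is complete up to the possible existence of fake copies of the moonshine module $V^\natural$ and the shorter moonshine module $\VB$.

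The arguments of \cite{Ra,HM} place the even part of the superalgebra inside one of Schellekens' \cite{Sch} self-dual vertex operator algebras with $c=24$. This is impossible when $c>24$. For lattices, however, Borcherds \cite{B85} went a step further. He identified the unimodular lattices of rank $25$ with the orbits of vectors of norm $-4$ in $\II_{25,1}=\Lambda\oplus\II_{1,1}$, where $\Lambda$ is the Leech lattice. This suggests the following.
\begin{quote}
\noindent{\bf Main Question:} {\em Do the Leech lattice and the moonshine module account for all self-dual vertex operator superalgebras with $c\leq 25$?}
\end{quote}
We show that they do, provided that any fake moonshine modules are admitted alongside $V^\natural$. Let $g$ be a standard lift to $V_\Lambda$ of an element of Conway's group $\Co_0$, or a suitable automorphism of a self-dual vertex operator algebra $V$ with $c=24$ and $V_1=0$. We attach to $g$ an explicit even Lorentzian lattice $K_g$, and to each $u\in K_g$ of norm $-4$ a self-dual vertex operator superalgebra $W(g,u)$ with $c=25$. Our main result (Theorem \ref{thm:main}) states that every self-dual $C_2$-cofinite vertex operator superalgebra $W$ of CFT type with $c\leq 25$ satisfies
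\begin{gather*}
W\otimes F(50-2c)\cong W(g,u)
\end{gather*}
for some $g$ and $u$. It also gives a criterion for two of the $W(g,u)$ to be isomorphic. The hypotheses are those of \cite{CDR} with $12$ replaced by $25$. The proof uses neither Schellekens' list nor the list of \cite{HM}.

Conway's group yields finitely many examples, and these include every $W$ with $c=25$ for which $W_1$ has rank at least two (Corollary \ref{cor:main}). The monster yields exactly four more up to free fermions (Proposition \ref{prop:monster}). They are $\VB$, $V^\natural$, and two superalgebras with $c=24\frac12$ and $c=25$ that appear to be new. We also find that the largest minimal weight at $c=24\frac12$ and at $c=25$ is $1$. These are the first two cases left open in H\"ohn's table \cite{H08}.

The result has two limitations. We do not enumerate the orbits of the vectors $u$, so we do not obtain a count comparable to the $969$ of \cite{HM}. We also do not settle the conjecture of Frenkel--Lepowsky--Meurman \cite{FLM} that $V^\natural$ is the only self-dual vertex operator algebra with $c=24$ and $V_1=0$. That conjecture is assumed only in Corollary \ref{cor:FLM}.

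We draw on several earlier ideas. The use of vectors of norm $-4$ is from \cite{B85}. The description of a self-dual algebra by gluing a lattice to a Heisenberg commutant is due to H\"ohn \cite{H17}, and was developed in \cite{HM}, and with Lorentzian lattices in \cite{Mor,MR}. Each Schellekens algebra with currents is a cyclic orbifold of $V_\Lambda$ by \cite{MS,ELMS,CLM}, and the proof in \cite{CLM} uses a Lorentzian construction. The characters of these algebras were lifted to automorphic products of singular weight in \cite{DSW,SWW1}, and the zeros of such products were studied in \cite{WW}. The classifications of singular products in \cite{DSW,SWW2} require two unimodular hyperbolic planes. In our situation the Lorentzian lattice need not split such a plane, and at the outset it is not even known to have an isotropic vector. We use the automorphic product to produce one.

The article is organized as follows. Background is collected in \S\ref{sec:back}. In \S\ref{sec:pairs} we translate the problem into one about Lorentzian lattices, and construct the $W(g,u)$. We state and prove the classification in \S\ref{sec:selfdual}. In \S\ref{sec:egs} we discuss examples, first from Conway's group and then from the monster.

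\section{Background}\label{sec:back}

\subsection{Vertex Superalgebra}\label{sec:back:vosa}

We use the conventions of \cite{CDR}. The even and odd parts of a vertex operator superalgebra $W$ have weights in $\ZZ$ and $\ZZ+\frac12$, respectively. We call $W$ {\em self-dual} if $W^\even$ is rational and $W$ is its own unique irreducible module. From now on this term also includes the assumptions that $W$ is $C_2$-cofinite and of CFT type. We do not assume unitarity.

A vertex operator algebra $U$ is {\em strongly rational} if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. In that case $U_1$ is a reductive Lie algebra \cite{DM1}, with a non-degenerate invariant form given by $a_{(1)}b=(a,b)\vv$. If $W$ is self-dual then it has a non-degenerate invariant bilinear form, $W^\even$ is strongly rational \cite[\S2.3]{HM}, and there is a unique irreducible $(-1)^F$-stable canonically twisted module $W_\tw$ \cite{DZ}.

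Write $F(n)$ for the algebra of $n$ free fermions. If $W$ is self-dual then $c\in\frac12\ZZ$, and $W\otimes F(n)$ is self-dual too (cf.\ \cite[\S3]{CDR}). By \cite{GS} we have
\begin{gather}\label{eqn:split}
W\cong\overline W\otimes F(\delta),\qquad \delta:=\dim W_{1/2},
\end{gather}
where $\overline W$ is the commutant of $W_{1/2}$, and $\overline W_{1/2}=0$. So if $c\leq25$ then $W$ is determined by $c$ and $W\otimes F(50-2c)$.

We set $\ee(x):=e^{2\pi ix}$, and call $x^2:=(x,x)$ the {\em norm} of a vector $x$. We write $\pi_x$ for the Heisenberg Fock module with momentum $x$, and $o(v)$ for the weight-preserving mode of $v$. Twisted modules are normalized as follows. If $v$ has integer weight and $gv=\ee(s)v$ then the modes of $v$ shift weights in a $g$-twisted module by elements of $s+\ZZ$.

\subsection{Simple Currents}\label{sec:back:sc}

Call a strongly rational vertex operator algebra $U$ {\em pointed} if all its irreducible modules are simple currents, and all except $U$ have positive weights. Their isomorphism classes $U^\alpha$ then form a finite abelian group $D(U)$ under fusion. We use the following facts, for which see \cite{EMS,Mo}, together with \cite{DM1,Ya} for (S2) and \cite{CKL,HM} for (S3).

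\begin{itemize}
\item[(S1)] The weights of the $U^\alpha$ define a non-degenerate quadratic form $Q:D(U)\to\QQ/\ZZ$, with bilinear form $B$. All categorical dimensions are $1$, and the $S$-matrix of Zhu's trace functions is $|D(U)|^{-1/2}\ee(-B(\alpha,\beta))$.
\item[(S2)] If $I<D(U)$ is isotropic then $\bigoplus_{\alpha\in I}U^\alpha$ has a structure of simple vertex operator algebra extending $U$, unique up to isomorphism. It is pointed, with group $I^\perp/I$. For any $\beta$ the sum $\bigoplus_{\alpha\in I}U^{\beta+\alpha}$ is an irreducible twisted module for the automorphism that acts on $U^\alpha$ as $\ee(B(\alpha,\beta))$. Taking $\beta\in I^\perp$ gives the irreducible untwisted modules.
\item[(S3)] If $\alpha$ has order $2$ and $Q(\alpha)=\frac12$ then $U\oplus U^\alpha$ has a structure of simple $C_2$-cofinite vertex operator superalgebra, unique up to isomorphism. Its irreducible modules are the $U^\beta\oplus U^{\beta+\alpha}$ with $B(\alpha,\beta)=0$.
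\item[(S4)] Let $g$ be an automorphism of order $d$ of a self-dual vertex operator algebra $V$, and write $V(g^j)$ for the irreducible $g^j$-twisted module. Then $V^g$ is pointed if and only if $V(g^j)$ has positive weights for $0<j<d$. In that case each $V(g^j)$ has $d$ irreducible $V^g$-summands, these make up the $d^2$ elements of $D(V^g)$, and $j$ is additive under fusion.
\end{itemize}

Let $U$ be strongly rational, let $\fh$ be a Cartan subalgebra of $U_1$, and let $C$ be the commutant of $\fh$, called the {\em Heisenberg commutant}. By \cite{Ma,CKLR} (cf.\ \cite[\S4]{HM}), $C$ is strongly rational with $C_1=0$, and its commutant is $V_L$ for a positive definite even lattice $L$ spanning $\fh$. Moreover,
\begin{gather}\label{eqn:heis}
U=\bigoplus_{x\in A}J_x\otimes V_{L+x}
\end{gather}
is a simple current extension of $C\otimes V_L$, where $A<L^*/L$ and the $J_x$ are pairwise inequivalent simple currents for $C$.

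\begin{lem}\label{lem:pointed}
If $U$ is pointed then so is $C$.
\end{lem}
\begin{proof}
Let $M$ be an irreducible $C$-module. Its monodromy with the $J_x$ is a character of $A$, and this extends to $L^*/L$. So some $M\otimes V_{L+y}$ has trivial monodromy with all summands of (\ref{eqn:heis}). The induced $U$-module is irreducible, because its summands are inequivalent over $V_L$. Induction of such modules is a ribbon tensor functor \cite{CKM}, so $M$ has Frobenius--Perron dimension $1$ and categorical dimension $1$.

Thus the irreducible $C$-modules form a group $D$. By \cite{Hu} the $S$-matrix of $C$ is $S_{00}\,\ee(-B(\alpha,\beta))$ for a non-degenerate bilinear form $B$ on $D$. Fourier inversion gives
\begin{gather*}
|D|S_{00}\ch C^\beta(iy)=\sum_{\alpha\in D}\ee(B(\alpha,\beta))\ch C^\alpha(i/y)
\end{gather*}
for $y>0$. The absolute value of the right hand side is largest at $\beta=0$, so $\ch C^\beta(iy)\leq\ch C(iy)$. Letting $y\to\infty$ we see that $C^\beta$ has no negative weights. If it has a non-zero vector $w$ of weight $0$ then the same inequality gives $\dim C^\beta_0=1$, and then $\dim C^\beta_1\leq\dim C_1=0$. So $L_{-1}w=0$, which forces $C^\beta\cong C$ \cite{Li}.
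\end{proof}

\subsection{Modularity}\label{sec:back:mod}

The Weber functions are
\begin{gather*}
\ff=q^{-\frac1{48}}\prod_{n>0}(1+q^{n-\frac12}),\quad
\ff_1=q^{-\frac1{48}}\prod_{n>0}(1-q^{n-\frac12}),\quad
\ff_2=\sqrt2q^{\frac1{24}}\prod_{n>0}(1+q^n).
\end{gather*}
The transformation $S$ fixes $\ff$ and exchanges $\ff_1$ with $\ff_2$. The function $\ff^{-24}$ is a Hauptmodul for $\Gamma_\theta=\langle S,T^2\rangle$, with its zero at the cusp $i\infty$ and its pole at the cusp $1$. The formulas in the next lemma are due to H\"ohn \cite{H95}. We include the argument to show that no positivity hypothesis is needed.

\begin{lem}\label{lem:char}
Let $W$ be self-dual with $c=25$. Then $U=W^\even$ is pointed, with $D(U)=\ZZ/4\ZZ$ and $Q(j)=j^2/8$, where $U^2=W^\odd$ and $U^1\oplus U^3=W_\tw$. We have
\begin{gather}\label{eqn:char}
\ch W=\sum_{j=0}^3a_j\ff^{50-24j},\qquad
\ch W_\tw=\sum_{j=0}^3(-1)^ja_j\ff_2^{50-24j},
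\end{gather}
where, in the notation of (\ref{eqn:split}),
\begin{gather}\label{eqn:a2}
a_0=1,\qquad a_1=\delta-50,\qquad a_2=\dim\overline W_1+\tfrac12(50-\delta)(3-\delta).
\end{gather}
If $W_\tw$ has no vectors of weight $\frac18$ then $a_3=0$ and $\dim U^1_{9/8}=\dim U^3_{9/8}=a_2$.
\end{lem}
\begin{proof}
Set $Z^\pm:=\tr_W(\pm1)^Fq^{L_0-\frac{25}{24}}$. By \cite{DZ} (cf.\ \cite[Theorem 2.1]{CDR}), $Z^+(-1/\tau)$ is a multiple of $Z^+(\tau)$, and $Z^-(-1/\tau)=\kappa\ch W_\tw(\tau)$ for some $\kappa\neq0$. The first multiple is $1$, since $Z^+(i)>0$. So $Z^+/\ff^{50}$ is invariant under $\Gamma_\theta$, and its expansion at the cusp $1$ is $\kappa\ch W_\tw/\ff_2^{50}$. It is therefore a polynomial in $\ff^{-24}$. If its degree is $k$ then the lowest weight of $W_\tw$ is $\frac{25}8-k$.

From $|Z^-(i/y)|\leq Z^+(i/y)$ we obtain $|\kappa|\ch W_\tw(iy)\leq Z^+(iy)$, so this lowest weight is non-negative. Hence $k\leq3$, and the lowest weight is positive. Also $W^\odd\neq0$, since $8\nmid c$. For self-dual superalgebras with these two properties the stated description of $D(U)$ is proved in \cite{DNR} and \cite[\S3]{HM}. Now (S1) gives $\kappa=1$, which proves (\ref{eqn:char}). We obtain (\ref{eqn:a2}) from the first three coefficients of $\ch\overline W=\ff^{-\delta}\ch W$. The last statement follows because $U^1$ and $U^3$ are contragredient.
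\end{proof}

\subsection{Automorphic Products}\label{sec:back:prod}

Let $K$ be an even lattice of signature $(r,1)$ with $r\geq1$. Let $\Omega$ be the set of $Z\in K\otimes\CC$ whose imaginary part $Y$ lies in a fixed component of the cone $Y^2<0$. By an {\em automorphic form} we mean a holomorphic function on $\Omega$ that is modular, with a multiplier of finite order, for a finite index subgroup of $O(K\oplus\II_{1,1})$. It has a Fourier expansion $\sum_\mu A(\mu)\ee((\mu,Z))$, where $\mu$ runs over a lattice in $K\otimes\QQ$. The following is a special case of \cite[Theorem 13.3]{B98}, together with \cite{B00}.

\begin{thm}[\cite{B98,B00}]\label{thm:B}
Let $(F_\lambda)_{\lambda\in K^*/K}$ be a weakly holomorphic modular form of weight $\frac{1-r}2$ for the Weil representation of $K(-1)$, with non-negative integer coefficients. For $\lambda\in K^*$ let $c(\lambda)$ be the coefficient of $q^{-\lambda^2/2}$ in $F_\lambda$. Then there is a non-zero automorphic form $\Psi$ of weight $\frac12c(0)$ with the following properties.
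\begin{enumerate}
\item If $\alpha\in K^*$ has $\alpha^2>0$ and $c(\alpha)>0$ then $\Psi$ vanishes where $(\alpha,Z)=0$.
\item For $Y$ in a suitable open set, $\Psi$ is a constant multiple of
\[\ee((\rho_0,Z))\prod_{\lambda}\big(1-\ee((\lambda,Z))\big)^{c(\lambda)}\]
for some $\rho_0$. Here $\lambda$ runs over the vectors of $K^*$ in an open half space, which contains one of $\pm\lambda$ whenever $\lambda\neq0$ and $c(\lambda)\neq0$.
\end{enumerate}
\end{thm}

The next result is the familiar property of forms of singular weight (cf.\ \cite{Re,B95}). We recall a proof, because we need it for lattices $K$ that may be anisotropic.

\begin{lem}\label{lem:sing}
Suppose that $r\geq2$, or that $r=1$ and $K$ is anisotropic. If $\Psi$ is an automorphic form of weight $\frac{r-1}2$ then $A(\mu)=0$ unless $\mu^2=0$.
\end{lem}
\begin{proof}
In the second case $\Psi$ is a Hilbert modular form of weight $0$, so it is constant by the Koecher principle. Suppose that $r\geq2$, and let $\Delta$ be the holomorphic Laplacian of $K\otimes\CC$. By conformal covariance it intertwines the actions of the real orthogonal group in weights $\frac{r-1}2$ and $\frac{r+3}2$. The Koecher principle shows that $\Psi$ is holomorphic at every cusp, and $\Delta$ multiplies $\ee((\mu,Z))$ by $-4\pi^2\mu^2$. So $G:=\Delta\Psi$ is a cusp form.

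The function $H:=\overline G\,|Y^2|^{(1-r)/2}$ satisfies $\Delta H=0$. With $*$ the holomorphic Hodge operator, the differential form $*(H\partial\Psi-\Psi\partial H)\wedge d\overline Z$ is invariant, and its exterior derivative is $\pm|G|^2|Y^2|^{(1-r)/2}dZ\wedge d\overline Z$. Both forms decay rapidly at the cusps. Stokes' theorem on the quotient by a torsion-free subgroup of finite index gives $G=0$.
\end{proof}

\section{Lorentzian Pairs}\label{sec:pairs}

\subsection{Gluing}\label{sec:pairs:glue}

\begin{defn}
A {\em pair} $(U,N)$ consists of a pointed vertex operator algebra $U$, a non-degenerate even lattice $N$, and a group isomorphism $N^*/N\to D(U)$, written $\mu\mapsto U^\mu$, such that $U^\mu$ has weights in $-\frac12\mu^2+\ZZ$. An {\em isomorphism of pairs} is an isomorphism of vertex operator algebras together with a compatible isometry of lattices. A pair $(C,K)$ is {\em Lorentzian of rank $r$} if $C_1=0$, the central charge of $C$ is $25-r$, and $K$ has signature $(r,1)$.
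\end{defn}

\begin{lem}\label{lem:lat}
Let $U$ be pointed, and let $\Gamma$ be a rational lattice with $|\det\Gamma|=|D(U)|^{-1}$. Suppose that $\varphi:\Gamma\to D(U)$ is a surjective homomorphism with $Q(\varphi(\lambda))\equiv-\frac12\lambda^2$. Then $\ker\varphi=\Gamma^*$, and $(U,\Gamma^*)$ is a pair.
\end{lem}
\begin{proof}
The kernel is even and is contained in $\Gamma^*$. Both lattices have determinant $|D(U)|$ in absolute value.
\end{proof}

The next result is a form of the gluing method of \cite{H17,HM,MR} that allows any signature. It moves a positive definite lattice from one member of a pair to the other.

\begin{prop}\label{prop:glue}
Let $(C,K)$ be a pair with $C_1=0$, and let $\ft<K\otimes\QQ$ be a positive definite subspace. Set $N:=K\cap\ft^\perp$, and for $\mu\in N^*$ set
\begin{gather}\label{eqn:up}
U^\mu:=\bigoplus_{x\in\ft,\ x+\mu\in K^*}C^{x+\mu}\otimes\pi_x.
\end{gather}
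Then $(U,N)$ is a pair, where $U:=U^0$, and $\ft\otimes\CC$ is a Cartan subalgebra of $U_1$ with commutant $C$. This defines a bijection from isomorphism classes of such triples $(C,K,\ft)$ to isomorphism classes of pairs.
\end{prop}
\begin{proof}
We use the fact that, for a lattice $\Gamma$ and a non-degenerate rational subspace $E$, the dual of $\Gamma\cap E$ in $E$ is the orthogonal projection of $\Gamma^*$. Write $\lambda_\ft$ for the projection of $\lambda$ to $\ft$, and set $L:=K\cap\ft$.

In $D(C\otimes V_L)=K^*/K\oplus L^*/L$ the classes $(x,x)$ with $x\in K^*\cap\ft$ form an isotropic subgroup $I$, and $U$ is the corresponding extension. A class $(\lambda,x)$ lies in $I^\perp$ exactly when $\lambda_\ft-x$ lies in the projection of $K$. So $\lambda\mapsto(\lambda,\lambda_\ft)$ maps $K^*$ onto $I^\perp$. The preimage of $I$ is $(K^*\cap\ft)+N$, so projection to $\ft^\perp$ identifies $I^\perp/I$ with $N^*/N$. By (S2), $(U,N)$ is a pair with modules (\ref{eqn:up}). Since $C_1=0$, the zero weight space of $\ft$ in $U_1$ is $\ft\otimes\CC$, so this is a Cartan subalgebra. Its commutant is $C$, and its double commutant is $V_L$.

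Conversely, let $(U,N)$ be a pair. Choose a Cartan subalgebra of $U_1$, take $C$ and $L$ as in (\ref{eqn:heis}), and set $\ft:=L\otimes\QQ$. By Lemma \ref{lem:pointed}, $C$ is pointed. So $U$ is the extension defined by an isotropic subgroup $I<D(C)\oplus L^*/L$ that meets both summands trivially, and $I^\perp/I=N^*/N$. Let $\Gamma$ be the set of $(x,\mu)\in L^*\oplus N^*$ for which some $(\gamma,x)\in I^\perp$ maps to $\mu+N$. The element $\gamma=:\varphi(x,\mu)$ is unique because $I\cap D(C)=0$. The homomorphism $\varphi$ is onto $D(C)$ because $I\cap(L^*/L)=0$. We have $Q(\gamma)+\frac12x^2\equiv-\frac12\mu^2$, and
\begin{gather*}
[\Gamma:L\oplus N]^2=|I^\perp|^2=|D(C)|\,|L^*/L|\,|N^*/N|.
\end{gather*}
So Lemma \ref{lem:lat} applies, and $(C,K)$ is a pair for $K:=\Gamma^*$. By construction $K\cap\ft=L$, $K\cap\ft^\perp=N$, and (\ref{eqn:up}) holds. The uniqueness in (S2) shows that the two constructions are mutually inverse. The choice of Cartan subalgebra does not matter, since any two are conjugate under an inner automorphism, and inner automorphisms act trivially on $D(U)$.
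\end{proof}

\begin{cor}\label{cor:glue}
Isomorphism classes of self-dual vertex operator superalgebras $W$ with $c=25$ correspond bijectively to isomorphism classes of triples $(C,K,\pm u)$, where $(C,K)$ is a Lorentzian pair and $u\in K$ has norm $-4$. The correspondence is given by
\begin{gather}\label{eqn:W}
W=\bigoplus_{\lambda\in K^*,\ (\lambda,u)\in\{0,2\}}C^\lambda\otimes\pi_{\lambda+\frac14(\lambda,u)u},
\end{gather}
and the rank of $W_1$ is the rank of the pair.
\end{cor}
\begin{proof}
Let $N=\ZZ u$ with $u^2=-4$. By Lemma \ref{lem:char}, $W^\even$ forms a pair with $N$. It does so in two ways, which are exchanged by $-1\in O(N)$. By (S3), any pair $(U,N)$ with $c=25$ arises from a unique self-dual $W=U\oplus U^{u/2}$. Now apply Proposition \ref{prop:glue} with $\ft=u^\perp$, noting that a vector of norm $-4$ in an even lattice is primitive.
\end{proof}

\subsection{Orbifolds}\label{sec:pairs:orb}

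Given a positive definite rational space $\ft$, we equip $\ft\oplus\QQ^2$ with the norm
\begin{gather}\label{eqn:coords}
(x,m,s)^2:=x^2-2ms,
\end{gather}
and we abbreviate $(0,m,s)$ to $(m,s)$.

Let $V$ be a self-dual vertex operator algebra with $c=24$, and let $g$ be an automorphism of finite order $d$ such that $V^g$ is pointed. Let $h$ be the lowest weight of $V(g)$, and set $N_g^*:=\ZZ(1,h)+\ZZ(0,\frac1d)$. Send $(0,\frac1d)$ to the $\ee(\frac1d)$-eigenspace of $g$ in $V$, and send $(1,h)$ to the summand of $V(g)$ with weights in $h+\ZZ$. By (S4) and Lemma \ref{lem:lat} this defines a pair $(V^g,N_g)$. Proposition \ref{prop:glue} converts it into a triple $(C_g,K_g,\ft)$, and $(C_g,K_g)$ is Lorentzian of rank $1+\dim\ft$.

Let $\nu\in\Co_0=O(\Lambda)$, with fixed lattice $\Lambda^\nu$. A {\em standard lift} of $\nu$ is an automorphism of $V_\Lambda$ that acts as $\nu$ in weight one and fixes $e^\alpha$ for all $\alpha\in\Lambda^\nu$. Two standard lifts differ by $\ee(z_{(0)})$ for some $z\in(1-\nu)(\Lambda\otimes\CC)$, so they are conjugate. They have finite order, and satisfy the condition in (S4) (cf.\ \cite{EMS}).

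\begin{defn}\label{def:seed}
We call $(V,g)$ as above a {\em seed} in either of the following cases.
\begin{enumerate}
\item $V=V_\Lambda$ and $g$ is a standard lift of some $\nu\in\Co_0$. We then set $\Lambda^g:=\Lambda^\nu$, and let $n$ be the order of $\nu$.
\item $V_1=0$. We then set $\Lambda^g:=0$, and let $n$ be the order of $g$.
\end{enumerate}
For $u\in K_g$ of norm $-4$ we write $W(g,u)$ for the superalgebra (\ref{eqn:W}) attached to $(C_g,K_g,\pm u)$. A self-dual $W$ with $c\leq25$ is of {\em Leech type} if $W\otimes F(50-2c)\cong W(g,u)$ for a seed of the first kind.
\end{defn}

In the second case $C_g=V^g$. In the first case $C_g=V_{\Lambda_\nu}^g$, where $\Lambda_\nu$ is the orthogonal complement of $\Lambda^\nu$ in $\Lambda$, and
\begin{gather*}
h=\frac1{4n^2}\sum_{j=1}^{n-1}j(n-j)\dim\ker\left(\nu-\ee(\tfrac jn)\right).
\end{gather*}

\begin{lem}\label{lem:Kg}
For any seed we have
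\begin{gather}\label{eqn:Kg}
K_g^*=\left\{(x,m,s)\in(\Lambda^g)^*\times\ZZ\times\QQ\ \middle|\ s\in\tfrac12x^2+mh+\tfrac1n\ZZ\right\}.
\end{gather}
\end{lem}
\begin{proof}
In the second case this is the definition of $N_g^*$. In the first case $\ft=\Lambda^\nu\otimes\QQ$, and $(x,0,s)\in K_g^*$ exactly when $\ee(s)$ is an eigenvalue of $g$ on the subspace of $V_\Lambda$ with $\ft$-weight $x$. The weights that occur are the projections $x$ of vectors $\alpha\in\Lambda$, and these form $(\Lambda^\nu)^*$.

The automorphism $g^n$ multiplies $e^\alpha$ by $1$ if $n$ is odd, and by $(-1)^{(\alpha,\nu^{n/2}\alpha)}$ if $n$ is even (cf.\ \cite{B92,EMS}). In both cases this equals $\ee(\frac n2x^2)$, since $nx^2=\sum_{j=0}^{n-1}(\alpha,\nu^j\alpha)$. All $n$th roots of unity occur as eigenvalues of $g$ on the Heisenberg subalgebra. This proves (\ref{eqn:Kg}) for $m=0$. The lowest weight vectors of $V_\Lambda(g)$ have $\ft$-weight $0$ because $g$ is a standard lift (cf.\ \cite{EMS}). So $(0,1,h)\in K_g^*$, and the general case follows.
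\end{proof}

We can recover an orbifold description of a Lorentzian pair from an isotropic vector.

\begin{lem}\label{lem:cusp}
Let $(C,K)$ be a Lorentzian pair, and let $\rho\in K$ be primitive and isotropic. Choose coordinates $K\otimes\QQ=\ft\oplus\QQ^2$ as in (\ref{eqn:coords}) with $\rho=(0,0,1)$. Then
\begin{gather}\label{eqn:V}
V:=\bigoplus_{(x,0,s)\in K^*/\ZZ\rho}C^{(x,0,s)}\otimes\pi_x
\end{gather}
is a self-dual vertex operator algebra with $c=24$. If $g$ acts on the indicated summand as $\ee(s)$ then $V^g$ is pointed, and $(C,K,\ft)$ is the triple attached to $(V,g)$. For any $y\in\ft$, the change of coordinates
\begin{gather}\label{eqn:eichler}
(x,m,s)\mapsto\left(x-my,\ m,\ s-(x,y)+\tfrac12my^2\right)
\end{gather}
replaces $(V,g)$ with $(V,g\,\ee(-y_{(0)}))$.
\end{lem}
\begin{proof}
Let $(U,N)$ be the pair attached to $(C,K,\ft)$, so that $U$ has central charge $24$. As $\rho$ is primitive in $N$, the coordinate $m$ maps $N^*$ onto $\ZZ$. Its kernel is $\frac1d\ZZ\rho$ for some positive integer $d$. So $|D(U)|=d^2$, and $\frac1d\rho$ generates an isotropic subgroup of order $d$. By (S2) the corresponding extension $V$ is self-dual, $V^g=U$, and $V(g)=\bigoplus_{s\bmod1}U^{(1,s)}$. Since $U^{(1,s)}$ has weights in $s+\ZZ$ we conclude that $(U,N)=(V^g,N_g)$.

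The map (\ref{eqn:eichler}) preserves the norm, fixes $\rho$, and does not change $x$ when $m=0$. So it does not change (\ref{eqn:V}) as a module for $C\otimes V_{L_0}$, where $L_0:=\{x\in K\cap\ft\mid(x,y)\in\ZZ\}$. By the uniqueness in (S2) it does not change the algebra $V$ either. The eigenvalue $\ee(s)$ becomes $\ee(s-(x,y))$.
\end{proof}

\section{Self-Dual Vertex Operator Superalgebras}\label{sec:selfdual}

We can now state the classification.

\begin{thm}\label{thm:main}
If $W$ is a self-dual $C_2$-cofinite vertex operator superalgebra of CFT type with central charge $c\leq25$ then
\begin{gather*}
W\otimes F(50-2c)\cong W(g,u)
\end{gather*}
for some seed $(V,g)$ and some $u\in K_g$ of norm $-4$. Conversely, every $W(g,u)$ is self-dual with central charge $25$, and its weight one Lie algebra has rank $1+\operatorname{rank}\Lambda^g$. We have $W(g,u)\cong W(g',u')$ if and only if some isomorphism of pairs $(C_g,K_g)\to(C_{g'},K_{g'})$ maps $u$ to $\pm u'$.
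\end{thm}

In view of Corollary \ref{cor:glue}, the theorem follows from the next two propositions. The first excludes rank zero, and the second determines the Lorentzian pairs of positive rank.

\subsection{Existence of Currents}

We use modularity to compute traces of zero modes, in the manner of \cite{Sch,DM2,H07,CDR}, but we apply it to the twisted module. The outcome is that the top level of $W_\tw$ is too small to carry the action of $W_{3/2}$.

\begin{prop}\label{prop:rank0}
If $W$ is self-dual with $c=25$ then $W_1\neq0$.
\end{prop}
\begin{proof}
Suppose that $W_1=0$, and use the notation of Lemma \ref{lem:char}. Since $F(2)_1\neq0$ we have $\delta\leq1$. Set $X:=\overline W$. Then $X_{1/2}=X_1=0$, and $X$ has central charge $c_X=25-\frac\delta2$.

We first show that $W_\tw$ has no vectors of weight $\frac18$. The group $D_7^*/D_7$ is cyclic of order $4$, generated by $\sigma=(\frac12,\dots,\frac12)$, and $\sigma^2=\frac74$. By (S2),
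\[E:=\bigoplus_{j\bmod4}U^j\otimes V_{D_7+j\sigma}\]
is a strongly rational vertex operator algebra, so $E_1$ is reductive. As $W_1=0$, the space $D_7\otimes\CC$ is a Cartan subalgebra of $E_1$. One root is $\alpha=(1,1,0,\dots,0)$. If $U^1_{1/8}\neq0$ then $\sigma$ is a root too. This is impossible, because $2(\alpha,\sigma)/\sigma^2=\frac87$ is not an integer.

So $a_3=0$, and the top level of $W_\tw$ is $R=R^1\oplus R^3$, where $R^j:=U^j_{9/8}$. Setting $\ell:=50-\delta$, we obtain from Lemma \ref{lem:char} that $\dim R^1=\dim R^3=a_2=\frac12\ell(\ell-47)$, and
\begin{gather*}
\dim X_{3/2}=\binom\ell3+\ell-\ell\binom{\ell-24}2+a_2(\ell-48).
\end{gather*}
The two cases are as follows.
\begin{gather}\label{eqn:dims}
\begin{array}{c|cc}
\delta&\dim R^1&\dim X_{3/2}\\\hline
0&75&3550\\
1&49&3822
\end{array}
\end{gather}

Next we prove two trace identities. For $a\in U_{[k]}$, in Zhu's square bracket grading, set $Z_j(a):=\tr_{U^j}o(a)q^{L_0-\frac{25}{24}}$. By (S1), the action of $S$ in weight $k$ fixes $Z_0+Z_2$, sends $Z_0-Z_2$ to $Z_1+Z_3$, and multiplies $Z_1-Z_3$ by $-i$. Both $Z_1$ and $Z_3$ lie in $q^{\frac1{12}}\CC[[q]]$. So $(Z_1-Z_3)/\eta^2$ is a holomorphic modular form of weight $k-1$ for $\SL_2(\ZZ)$. It vanishes for $k=0,2,3$, and $U_{[1]}=0$. The two gradings on $U$ define the same filtration, so
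\begin{gather}\label{eqn:str}
\tr_{R^1}o(a)=\tr_{R^3}o(a)\quad\text{for all }a\in U_0\oplus U_1\oplus U_2\oplus U_3.
\end{gather}

Now let $p\in X_2$ be primary, so that $p\in U_{[2]}$. Then $o(p)$ vanishes on $W_0\oplus W_{1/2}\oplus W_1$, since this space lies in $\vv\otimes F(\delta)$. The function $(Z_0(p)+Z_2(p))/\ff^{50}$ is a weakly holomorphic modular form of weight $2$ for $\Gamma_\theta$. In local parameters, it has order at least $3$ at $i\infty$, and order at least $-2$ at the cusp $1$, where its expansion is $(Z_1(p)+Z_3(p))/\ff_2^{50}$. The orders of a non-zero form of weight $2$ for $\Gamma_\theta$ sum to $\frac12$. So this form vanishes, and
\begin{gather}\label{eqn:trp}
\tr_Ro(p)=0.
\end{gather}

Let $v,w\in X_{3/2}$. These vectors are primary, $v_{(1)}w=0$, and $v_{(2)}w=\langle v,w\rangle\vv$ for a non-degenerate form $\langle\cdot\,,\cdot\rangle$ on $X_{3/2}$. Since $L_2v_{(0)}w=\frac32\langle v,w\rangle\vv$ we have
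\[v_{(0)}w=\frac3{c_X}\langle v,w\rangle\omega_X+p,\]
where $\omega_X$ is the conformal vector of $X$ and $p\in X_2$ is primary. The commutator formula on $W_\tw$ reads
\begin{gather*}
o(v)o(w)+o(w)o(v)=o(v_{(0)}w)-\tfrac18\langle v,w\rangle,
\end{gather*}
and $o(\omega_X)$ acts on $R$ as $\frac98-\frac\delta{16}$. Using (\ref{eqn:trp}) we find that
\begin{gather*}
2\tr_Ro(w)o(v)=\theta\langle v,w\rangle\dim R,\qquad
\theta:=\frac3{c_X}\left(\frac98-\frac\delta{16}\right)-\frac18.
\end{gather*}
Here $\theta=\frac1{100}$ if $\delta=0$, and $\theta=\frac1{196}$ if $\delta=1$. On $R$ the twisted Jacobi identity gives $o(w)o(v)=\sum_{i\geq0}\binom{3/2}io(w_{(i-1)}v)$. So (\ref{eqn:str}) applies, and
\begin{gather*}
\tr_{R^1}o(w)o(v)=\tfrac14\theta\langle v,w\rangle\dim R.
\end{gather*}
It follows that $v\mapsto o(v)|_{R^1}$ embeds $X_{3/2}$ in $\operatorname{Hom}(R^1,R^3)$. For $\delta=1$ this contradicts (\ref{eqn:dims}), since $49^2<3822$.

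Suppose that $\delta=0$. Identify $U^3$ with the contragredient of $U^1$, and regard $o(v)|_{R^1}$ as a bilinear form $\beta_v$ on $R^1$. The action of $W^\odd$ on $U^1$ is an intertwining operator of type $\binom{U^3}{U^2\ U^1}$. Its adjoint in the sense of \cite{FHL} has the same type, and the space of such operators is one-dimensional. For $v$ primary of weight $\frac32$, passing to the adjoint replaces $\beta_v$ with a fixed phase times its transpose. So there is a constant $\epsilon$, independent of $v$, such that $\beta_v^{\mathsf T}=\epsilon\beta_v$. The $\beta_v$ are therefore all symmetric or all alternating. This gives $\dim X_{3/2}\leq\frac12\cdot75\cdot76=2850$, which again contradicts (\ref{eqn:dims}).
\end{proof}

\subsection{Pairs of Positive Rank}

\begin{prop}\label{prop:lor}
Every Lorentzian pair $(C,K)$ of rank $r\geq1$ is isomorphic to $(C_g,K_g)$ for some seed $(V,g)$.
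\end{prop}
\begin{proof}
Call $\alpha\in K^*$ a {\em root} if $\alpha^2>0$ and $C^\alpha$ has a non-zero vector of weight $1-\frac12\alpha^2$. We claim that $K$ has a primitive isotropic vector $\rho$ that is orthogonal to no root.

Set $F_\lambda:=\eta^{1-r}\ch C^\lambda$. Since $C$ has central charge $25-r$ we have
\begin{gather*}
F_\lambda=\prod_{j>0}(1-q^j)^{1-r}\sum_k\dim C^\lambda_k\,q^{k-1}.
\end{gather*}
By (S1) and the transformation law of $\eta$, these functions satisfy the hypotheses of Theorem \ref{thm:B}. We have $c(\alpha)>0$ for every root $\alpha$. We also have $c(0)=r-1$, because $C_1=0$. So the resulting form $\Psi$ has the singular weight $\frac{r-1}2$.

The form $\Psi$ is not constant. Indeed, $c(\lambda)>0$ for every $\lambda\in K$ of negative norm. This is due to the factor $\eta^{1-r}$ if $r\geq2$, and to the derivatives of the conformal vector if $r=1$. So the logarithm of the infinite product in Theorem \ref{thm:B} is a Fourier series without constant term whose coefficients are non-positive and not all zero. It cannot be an affine function of $Z$.

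If $r=1$ then Lemma \ref{lem:sing} now shows that $K$ is isotropic. Any primitive isotropic $\rho$ will do, since $\rho^\perp=\QQ\rho$. If $r\geq2$ then choose $\mu\neq0$ with $A(\mu)\neq0$. By Lemma \ref{lem:sing} we have $\mu^2=0$. Suppose that a root $\alpha$ is orthogonal to $\mu$. Then $\Psi$ vanishes on $\Omega\cap\alpha^\perp$, which is the tube domain of $\alpha^\perp$. The coefficient of $\ee((\mu,Z))$ in this restriction is $\sum_{t\in\QQ}A(\mu+t\alpha)$. But $(\mu+t\alpha)^2=t^2\alpha^2$, so by Lemma \ref{lem:sing} this sum equals $A(\mu)$, which is not zero. This contradiction proves the claim, with $\rho$ a primitive vector of $K\cap\QQ\mu$.

Now apply Lemma \ref{lem:cusp} to $\rho$, obtaining $(V,g)$ and $\ft$. The $C^\lambda$ have no negative weights. So a weight one vector in a summand of (\ref{eqn:V}) with $x\neq0$ would involve only the top level of $\pi_x$, and would make $(x,0,s)$ a root orthogonal to $\rho$. Hence $\ft$ is central in $V_1$. As $\ft\otimes\CC$ is a Cartan subalgebra of $V_1^g$ we obtain $V^g_1=\ft\otimes\CC$. It follows that $g$ fixes no non-zero vector in the semisimple Lie algebra $[V_1,V_1]$. A finite order automorphism of a non-zero semisimple Lie algebra always has a non-zero fixed vector (cf.\ \cite[Lemma 8.1]{Kac}). So $V_1$ is abelian.

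Dong--Mason \cite{DM2} proved that a self-dual vertex operator algebra with $c=24$ and $V_1$ abelian has $V_1=0$ or is isomorphic to $V_\Lambda$. In the first case $(V,g)$ is a seed. In the second case $g$ acts on $V_1=\Lambda\otimes\CC$ as some $\nu\in\Co_0$, and $\ft=\Lambda^\nu\otimes\QQ$. It acts on the $e^\alpha$ with $\alpha\in\Lambda^\nu$ through a character of finite order, which we may write as $\ee((y,\alpha))$ for some $y\in\ft$. The change of coordinates (\ref{eqn:eichler}) replaces $g$ with a standard lift of $\nu$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Consequences}

\begin{cor}\label{cor:main}
There are only finitely many self-dual vertex operator superalgebras of Leech type, up to isomorphism. They include every self-dual $W$ with $c\leq25$ for which the weight one Lie algebra of $W\otimes F(50-2c)$ has rank different from one.
\end{cor}
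\begin{proof}
Seeds of the first kind are determined up to isomorphism by conjugacy classes of $\Co_0$. The isometries of $K_g$ that act trivially on $K_g^*/K_g$ are automorphisms of the pair $(C_g,K_g)$. They form a subgroup of finite index in $O(K_g)$, so they have finitely many orbits on vectors of norm $-4$ \cite[Satz 30.2]{Kn}. Together with (\ref{eqn:split}) this proves the first statement. The second holds because seeds of the second kind give rank one.
\end{proof}

Every example with $c=25$ is a cyclic orbifold of $V\otimes F(2)$, in the following sense.

\begin{cor}
For any seed $(V,g)$ and any $u\in K_g$ of norm $-4$, there are finite order automorphisms of $W(g,u)$ and of $V\otimes F(2)$ with isomorphic fixed point subalgebras.
\end{cor}
\begin{proof}
The $m$-coordinate $M$ of $u$ is a non-zero integer. After a change of coordinates (\ref{eqn:eichler}), which replaces $g$ with some $g'$, we have $u=(0,M,2/M)$. The vector $\varepsilon:=(0,-M/2,1/M)$ has norm $1$ and is orthogonal to $u$. With $U=V^{g'}$ and $N=N_{g'}$ we have
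\begin{gather*}
W(g,u)=\bigoplus_{\mu\in N^*/\ZZ u,\ (\mu,u)\in2\ZZ}U^\mu\otimes\pi_{(\mu,\varepsilon)\varepsilon}.
\end{gather*}
The automorphism $(-1)^F\ee(\frac12\varepsilon_{(0)})$ acts on the summand with $\mu=(m,s)$ as $\ee(\frac14(\mu,u)+\frac12(\mu,\varepsilon))=\ee(-m/M)$. The fixed summands are therefore represented by $\mu=(0,2j/M)$ with $j\in\ZZ$, and then $(\mu,\varepsilon)=j$. The same summands make up the fixed points of $g'\otimes\ee(-\frac2M\varepsilon_{(0)})$ in $V\otimes V_{\ZZ\varepsilon}\cong V\otimes F(2)$. Both fixed point algebras are simple current extensions of $U\otimes V_{2M\ZZ\varepsilon}$, so they are isomorphic by (S2) and (S3).
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Conway's Group}

If $\nu=1$ then $C_g=\CC$ and $K_g=\II_{25,1}$. Theorem \ref{thm:main} then reduces to the correspondence of \cite{B85}, and the $W(g,u)$ are the superalgebras of the $665$ unimodular lattices of rank $25$.

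For a general seed we may dualize (\ref{eqn:Kg}). The lattice $K_g$ consists of the $(y,nk,l-nkh)$, with $k,l\in\ZZ$ and $y\in\Lambda^g\otimes\QQ$, such that $(x,y)\equiv\frac12nkx^2\bmod1$ for all $x\in(\Lambda^g)^*$. So the vectors of norm $-4$ are given by the solutions to
\begin{gather}\label{eqn:dioph}
y^2+2n^2k^2h+4=2nkl.
\end{gather}

For instance, let $\nu$ have order $11$. Then $\Lambda^\nu$ has rank $4$ and determinant $121$, and $h=\frac{10}{11}$, so $K_g\cong\Lambda^\nu\oplus\II_{1,1}(11)$. The reduction of $\Lambda^\nu$ modulo $11$ is a quadratic form of rank $2$, so it represents $-4$. Hence (\ref{eqn:dioph}) has a solution with $k=1$. This gives a self-dual superalgebra with $c=25$ whose Heisenberg commutant has $11^4$ irreducible modules. No element of order $11$ appears in the classification \cite{HM} for $c\leq24$.

\subsection{The Monster}

\begin{prop}\label{prop:monster}
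Up to isomorphism, seeds with $V=V^\natural$ give exactly four superalgebras $W(g,u)$ that are not of Leech type. They are as follows, where $X^{4B}$ and $X^{8C}$ are self-dual, have no vectors of weight $\frac12$, and have central charges $24\frac12$ and $25$, respectively.
\begin{gather*}
\begin{array}{c|l|l}
g&W(g,u)&W(g,u)_1\\\hline
1A&V^\natural\otimes F(2)&\CC\\
2A&\VB\otimes F(3)&\mathfrak{sl}_2\text{ at level }2\\
4B&X^{4B}\otimes F(1)&\mathfrak{sl}_2\text{ at level }8\\
8C&X^{8C}&\mathfrak{sl}_2\text{ at level }32
\end{array}
\end{gather*}
\end{prop}
\begin{proof}
We use the McKay--Thompson series $T_g$ tabulated in \cite{CN} and established in \cite{B92}. The character of $V^\natural(g)$ is a multiple of $T_g(-1/\tau)$ \cite{DLM}, and by (S1) the two are equal when $(V^\natural,g)$ is a seed. If the symbol of $T_g$ begins with $n|b$ then $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ multiplies $T_g$ by a primitive $b$th root of unity. So $n^2h$ is an integer, and has order $b$ in $\ZZ/n\ZZ$.

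Write $(C,K)$ for $(C_g,K_g)$. By Lemma \ref{lem:cusp} and the proof of Proposition \ref{prop:lor}, $W(g,u)$ is of Leech type if and only if $C^\lambda_1\neq0$ for some isotropic $\lambda\in K^*$.

Equation (\ref{eqn:dioph}) reads $k(nl-kn^2h)=2$, and we may assume that $k>0$. So either $k=1$ and $n^2h\equiv-2\bmod n$, or $k=2$ and $2n^2h\equiv-1\bmod n$. In particular, either $n=b$ is odd, or $n=2b$. By \cite{CN} this leaves the classes
\[1A,\ 3C;\qquad 2A,\ 4B,\ 8C;\qquad 2B,\ 4D,\ 6F,\ 8F,\ 12J,\ 24J.\]
For the first five we have $T_g(-1/\tau)=T_g(\tau/nb)$, so $h=1-\frac1{nb}$. This excludes $3C$. For the last six, $T_g$ is $(\eta(b\tau)/\eta(2b\tau))^{24/b}$ up to an additive constant, so $n^2h\equiv2\bmod n$. This leaves only $2B$ and $4D$ from that group. In both cases $g^{n/2}\in2B$, so $V^\natural(g^{n/2})$ has vectors of weight one. Its summands with integer weights are the $C^{(\pm n/2,0)}$, and $(\pm n/2,0)$ is isotropic. So these two classes give superalgebras of Leech type.

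For $1A$ we have $K=\II_{1,1}$, the vectors of norm $-4$ form a single orbit, and $W(g,u)\cong V^\natural\otimes F(2)$. This is not of Leech type, because $C^\lambda=V^\natural$ for all $\lambda$.

Now let $g$ belong to $2A$, $4B$ or $8C$. All non-trivial powers of $g$ lie in these classes, so $(V^\natural,g)$ is a seed by (S4). We have $h=1-2/n^2$. Up to sign the only vector of norm $-4$ is $u=(n,2/n)$, and $K=\ZZ u+\ZZ(0,1)$. Set $W:=W(g,u)$. The vector $\alpha:=(1,-2/n^2)$ lies in $K^*$, is orthogonal to $u$, and has norm $4/n^2$. Since $C^\alpha$ has lowest weight $h=1-\frac12\alpha^2$, it is a root of $W_1$. As $W_1$ has rank one it is $\mathfrak{sl}_2$, at level $2/\alpha^2=n^2/2$.

The Weyl reflection of $W_1$ induces an automorphism of $(C,K)$ that fixes $u$ and negates $\alpha$. This exchanges the two isotropic lines in $K$. On the line $m=0$ we have $C^\lambda_1=0$, because $V^\natural_1=0$. So $W$ is not of Leech type. The four superalgebras are distinguished from one another by $|\det K|=n^2$.

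It remains to find $\delta=\dim W_{1/2}$. The Lie algebra $F(\delta)_1=\mathfrak{so}_\delta$ is an ideal of $W_1$. So either $\delta\leq1$, or $\delta=3$ and the level is $2$.

If $n=2$ then $\lambda=-\frac12u$, $(0,-1)$ and $(-2,0)$ each contribute to $W_{1/2}$ in (\ref{eqn:W}), so $\delta=3$. The even part of $\overline W\otimes F(1)$ is then $C=(V^\natural)^g$. The same is true of $\VB\otimes F(1)$ \cite{H95,HM}. Only one element of $D(C)$ has $Q=\frac12$, so $\overline W\cong\VB$ by (S3).

If $n=4$ then $V^\natural(g^2)$ has a vector of weight $\frac12$, which lies in $C^{(2,-1/4)}=C^{2\alpha}$ or in $C^{(2,1/4)}=C^{u/2}$. The first possibility would make $2\alpha$ a root of $W_1$. So the second holds, and $\delta=1$. We set $X^{4B}:=\overline W$, which is self-dual by \cite{HM}.

If $n=8$ then every $C^\lambda$ with $\lambda\notin K$ has lowest weight at least $\frac12$, and $(K,u)\subset4\ZZ$. So $W_\tw$ has no vectors of weight $\frac18$. By Lemma \ref{lem:char}, the weight $\frac98$ subspace of each half of $W_\tw$ has dimension $78$ if $\delta=0$, and $52$ if $\delta=1$. Since $T_g=q^{-1}+26q^3+\cdots$ we have $\dim C^\lambda_{35/32}=26$ for $\lambda=(1,\frac3{32})$. This vector satisfies $(\lambda,u)=-1$, and its projection to $u^\perp$ is $-\alpha$. So one of the two subspaces is an $\mathfrak{sl}_2$-module in which the weight $-\alpha$ has multiplicity $26$. Its dimension is at least $78$, so $\delta=0$. We set $X^{8C}:=W$.
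\end{proof}

The {\em minimal weight} of a vertex operator superalgebra is the least positive weight of a primary vector. In \cite[Table 1]{H08}, where unitarity is assumed, its largest value for a self-dual superalgebra is placed between $\frac12$ and $\frac32$ for $c=24\frac12$, and between $1$ and $\frac32$ for $c=25$.

\begin{cor}
For $c=24\frac12$ and for $c=25$, the largest minimal weight of a self-dual vertex operator superalgebra is $1$.
\end{cor}
\begin{proof}
Proposition \ref{prop:rank0}, applied to $W\otimes F(50-2c)$, shows that $W_{1/2}$ and $W_1$ cannot both vanish. The value $1$ is attained by $X^{4B}$ and $X^{8C}$.
\end{proof}

Finally, we combine Theorem \ref{thm:main}, Corollary \ref{cor:main} and Proposition \ref{prop:monster}.

\begin{cor}\label{cor:FLM}
Assume that $V^\natural$ is the only self-dual vertex operator algebra with $c=24$ and $V_1=0$. Then there are only finitely many self-dual vertex operator superalgebras with $c\leq25$. Each one is of Leech type, or is the tensor product of some $F(n)$ with one of $\VB$, $V^\natural$, $X^{4B}$ and $X^{8C}$.
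\end{cor}

\end{document}
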